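\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\large Limits of almost homogeneous spaces and rational points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zamora proved that pointed Gromov--Hausdorff limits of almost homogeneous spaces are nilpotent groups. We determine which groups occur, and show that the answer is arithmetic. A simply connected nilpotent Lie group occurs exactly when its Lie bracket is a limit of rational nilpotent brackets, and a similar criterion covers all limits.

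Our main theorem shows that this criterion is as complicated as it can be. For each affine variety $V$ over $\Q$ we construct a family of Carnot groups $N_v$ of step $3$, indexed by $v\in V(\R)$, such that $N_v$ is a limit if and only if $v$ lies in the closure of $V(\Q)$. Thus some nilpotent Lie groups are not limits, and recognizing the limits is at least as hard as Hilbert's tenth problem over $\Q$.
\end{abstract}

\section{Introduction}

Let $X_n$ be proper geodesic spaces, each carrying a discrete group of isometries $G_n$. When the diameters of the quotients $X_n/G_n$ tend to zero, Zamora \cite{Z} calls the spaces \emph{almost homogeneous}. Regular covers of shrinking compact spaces are examples, and so are Cayley graphs whose edge length tends to zero. We call a proper space an \emph{almost homogeneous limit} if it is the pointed Gromov--Hausdorff limit of such a sequence.

Blow-downs of a single space were described by Gromov and Pansu \cite{Gr,P}: they are Carnot groups. Compact limits were described by Turing and Gelander \cite{Tur,Gel}: they are tori. The general case is treated in \cite{Z}, using the structure theory of approximate groups \cite{Hr,BGT}.

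\begin{theorem}[Zamora]
Every almost homogeneous limit is a nilpotent locally compact group with a left invariant metric. If it is semi-locally simply connected, it is a Lie group.
\end{theorem}

This leaves open which nilpotent groups occur. The groups $G_n$ may vary with $n$, so the limit need not contain a lattice, and one could expect every nilpotent Lie group to appear. We show that this is false, and we describe the limits completely.

All metrics on groups below are left invariant, proper, and compatible with the topology. The maximal compact subgroup of a connected nilpotent Lie group is a central torus, whose Lie algebra we denote by $\mathfrak t$.

\begin{definition}\label{def:ar}
Let $N$ be a connected nilpotent Lie group. Identify its Lie algebra with $\R^r$ so that the last $k$ basis vectors span $\mathfrak t$. We call $N$ \emph{almost rational} if its bracket is a limit of nilpotent Lie brackets on $\R^r$ that have rational structure constants and for which these $k$ vectors are central.
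\end{definition}

The choice of basis does not matter, because rational matrices are dense among those preserving $\mathfrak t$.

\begin{theorem}\label{thm:class}
For a proper geodesic space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is an almost homogeneous limit.
\item $X$ is a pointed limit of Cayley graphs of finite nilpotent groups, with edge lengths tending to zero.
\item $X$ is isometric to a connected locally compact group $G$ that has arbitrarily small compact normal subgroups $K$ for which $G/K$ is an almost rational nilpotent Lie group.
\end{enumerate}
\end{theorem}

\begin{example}
Every connected nilpotent Lie group of step at most $2$ is almost rational: take a basis adapted to $\mathfrak t$ and to the center, and perturb the structure constants. So all these groups are limits, for every geodesic metric.
\end{example}

In step $3$ the Jacobi identity constrains the perturbations. Our main result says that these constraints can reproduce any system of Diophantine equations.

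\begin{theorem}\label{thm:main}
Let $V$ be an affine variety over $\Q$. One can construct a family $N_v$, $v\in V(\R)$, of Carnot groups of step $3$, whose structure constants are integer polynomials in $v$, with the following property. For every $v$ and every geodesic metric on $N_v$,
\[
N_v \text{ is an almost homogeneous limit}\quad\Longleftrightarrow\quad v\in\overline{V(\Q)} .
\]
The closure is taken in the usual topology of $V(\R)$.
\end{theorem}

Here a Carnot group is a simply connected nilpotent Lie group whose Lie algebra is graded and generated in degree one. The metric may be Riemannian.

\begin{example}
The curve $x^2+y^2=3$ gives a circle of Carnot groups none of which is a limit. For such a group there is $\varepsilon>0$ such that no regular cover of a closed Riemannian manifold of diameter at most $\varepsilon$ is $\varepsilon$-close to it, whatever the dimension and the curvature. The curve $x^2+y^2=2$ gives a circle of Carnot groups all of which are limits.
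\end{example}

\subsection{Diophantine consequences}

\begin{corollary}
From a non-constant $f\in\Z[y_1,\dots,y_k]$ one can compute a Carnot group of step $3$, with structure constants in $\Z[\sqrt2]$, that is an almost homogeneous limit if and only if $f$ has a rational zero.
\end{corollary}

\begin{proof}
Let $F$ be the homogenization of $f$. Take $V=\{(y,z): F(y,z^2-2)=0\}$ and $v=(0,\sqrt2)$. A rational point of $V$ gives the rational zero $y/(z^2-2)$ of $f$. A rational zero $y_0$ gives the rational points $((z^2-2)y_0,z)$, $z\in\Q$, which accumulate at $v$.
\end{proof}

Let $\mathcal L_r\subset\R^{r^3}$ be the set of nilpotent brackets on $\R^r$ whose simply connected group is a limit.

\begin{corollary}
The sets $\mathcal L_r$ are all semialgebraic if and only if $\overline{V(\Q)}$ is semialgebraic for every affine variety $V$ over $\Q$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:class} and Theorem \ref{thm:kl} below, $\mathcal L_r$ is the closure of the rational points of a variety. By Theorem \ref{thm:main}, each $\overline{V(\Q)}$ is the preimage of some $\mathcal L_r$ under a polynomial map.
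\end{proof}

In particular, a description of the limits by polynomial inequalities would prove Mazur's conjecture \cite{Maz} that $\overline{V(\Q)}$ has finitely many connected components.

\subsection{Approximation by finite groups}

Turing \cite{Tur} studied which compact Lie groups can be approximated by finite groups. For non-compact groups there is a similar notion, studied in \cite{AGG,GG} and recalled in Definition \ref{def:approx}. Propositions \ref{prop:nec} and \ref{prop:suff} settle the question for connected Lie groups.

\begin{theorem}
A connected Lie group is approximable by finite groups if and only if it is nilpotent and almost rational.
\end{theorem}

By Theorem \ref{thm:main}, the second condition cannot be dropped.

\subsection{Earlier work}

The necessity of almost rationality is close to the surface of \cite[Sections 8--9]{Z}, and we follow that argument. Scaling limits of transitive graphs were studied earlier in \cite{BFT,TT}, and \cite{W} treats limits of discrete actions with quotients of bounded diameter. The sufficiency uses the classical lattices of Malcev \cite{Mal}.

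The substantial new part is Theorem \ref{thm:main}. It is a universality theorem in the spirit of Mn\"ev \cite{Mn} and Vakil \cite{V}, and like theirs it encodes equations by von Staudt's configurations of points and lines. The plan of ruling out deformations of negative degree and then passing to the associated graded object is borrowed from Jelisiejew's work on Hilbert schemes \cite{J}. The slice argument goes back to Nijenhuis and Richardson \cite{NR}. Rigid \emph{solvable} Lie algebras with no rational form were found by Ancochea and Goze \cite{AG}. Their examples contain a torus acting semisimply, and a nilpotent algebra has no such part. Finding a substitute for it is our main task.

\subsection{Further problems}

Our groups have enormous dimension, and we do not know the least dimension of a nilpotent Lie group that is not a limit. We also do not know whether Theorem \ref{thm:main} holds with metabelian groups.

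\subsection{Summary}

Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:class} proves Theorem \ref{thm:class}. In Section \ref{sec:alg} we build a Lie algebra $\n_v$ that contains many copies of a planar configuration encoding $v$. The copies are joined by a large grid of commuting arrows. In Section \ref{sec:coc} the grid is used to control the infinitesimal deformations of $\n_v$. In Section \ref{sec:rat} we show that the configuration survives in every nearby nilpotent algebra, and that it has rational coordinates when the algebra is rational.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximation by discrete groups}

\begin{definition}\label{def:approx}
Discrete groups $G_n$ \emph{approximate} a locally compact metric group $G$ if there are subsets $D_n\subset G_n$ and maps $\varphi_n:D_n\to G$ such that, for each compact $C\subset G$ and each $\varepsilon>0$, the following holds for large $n$:
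\begin{itemize}
\item $\varphi_n^{-1}(C)$ is finite, and every point of $C$ is within $\varepsilon$ of $\varphi_n(D_n)$;
\item if $g,h\in\varphi_n^{-1}(C)$, then $g^{-1}h\in D_n$ and $d\big(\varphi_n(g^{-1}h),\varphi_n(g)^{-1}\varphi_n(h)\big)\le\varepsilon$.
\end{itemize}
\end{definition}

Approximability passes to open subgroups and to quotients by compact normal subgroups. An equivariant Gromov--Hausdorff limit of discrete groups is approximable by them. The proof of \cite[Theorem 3.1]{Z} identifies an almost homogeneous limit with an open subgroup of such a limit group, so it gives the following.

\begin{theorem}[Zamora]\label{thm:z}
An almost homogeneous limit is isometric to a connected locally compact group that is approximable by discrete groups.
\end{theorem}

Fix a non-principal ultrafilter. In the next statement, and in the proof of Proposition \ref{prop:nec}, limits and the words ``large $n$'' refer to it.

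\begin{theorem}[Breuillard--Green--Tao, Malcev]\label{thm:bgt}
Let $N$ be a connected Lie group of dimension $r$ that is approximable by discrete groups. Then $N$ is nilpotent. Moreover, there are groups $G_n$, a subgroup $\mathbf G$ of their ultraproduct, a homomorphism $\sigma:\mathbf G\to N$, a strong Malcev basis $v_1,\dots,v_r$, a number $\varepsilon>0$, and, for large $n$,
\begin{itemize}
\item a box $B_n=\prod_j[-L_{j,n},L_{j,n}]$, with integers $L_{j,n}\to\infty$,
\item a nilpotent polynomial group law $\hat Q_n$ on $\R^r$, of degree bounded in terms of $r$, in which the standard basis generates the lattice $\Z^r$,
\item a homomorphism $\Phi_n:(\Z^r,\hat Q_n)\to G_n$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(a)] $\Phi_n$ is injective on $\Z^r\cap B_n$, and the product of two elements of $\Z^r\cap\varepsilon B_n$ lies in $B_n$.
\item[(b)] The map $\psi(x)=\exp(x_1v_1)\cdots\exp(x_rv_r)$ is injective on $[-1,1]^r$. If $k_n\in\Z^r\cap B_n$ and $k_{n,j}/L_{j,n}\to x_j$, then $(\Phi_n(k_n))$ lies in $\mathbf G$ and is sent by $\sigma$ to $\psi(x)$.
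\item[(c)] Every element of $\ker\sigma$ equals $(\Phi_n(k_n))$ for some $k_n\in\Z^r\cap B_n$.
\end{enumerate}
\end{theorem}

This is the theory of \cite[Sections 7--9, Appendix C]{BGT}, in the form used in \cite{Z}. The groups $G_n$ are the approximating groups, cut down to the subgroups generated by strong approximate groups and divided by the elements of escape norm zero \cite[Section 6]{Z}. The nilprogression and (c) are \cite[Theorem 7.1]{Z}. The law $\hat Q_n$ and (a) come from the Malcev embedding \cite[Section 2.6 and Section 8]{Z}. Item (b) is \cite[Remark 7.3 and the proof of Lemma 8.3]{Z}.

\begin{theorem}[Kivioja--Le Donne \cite{KL}]\label{thm:kl}
Two connected nilpotent Lie groups that are isometric for some left invariant metrics inducing their topologies are isomorphic.
\end{theorem}

\subsection{Cochains}

Let $\n$ be a Lie algebra with bracket $\mu$. For linear maps $f:\n\to\n$ and $\phi:\Lambda^2\n\to\n$ put
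\begin{align*}
\partial f(x,y)&=[fx,y]+[x,fy]-f[x,y],\\
\partial\phi(x,y,z)&=\sum_{\rm cyclic}\big([\phi(x,y),z]+\phi([x,y],z)\big).
\end{align*}
The maps $\partial f$ are the \emph{coboundaries}, and they form the tangent space at $\mu$ to its $\mathrm{GL}(\n)$-orbit. A map $\phi$ with $\partial\phi=0$ is a \emph{cocycle}. The Jacobi identity for $\mu+\psi$ reads
\begin{equation}\label{eq:jac}
\partial\psi+\psi\circ\psi=0,\qquad \psi\circ\psi(x,y,z):=\sum_{\rm cyclic}\psi(\psi(x,y),z).
\end{equation}

\section{Classification of the limits}\label{sec:class}

\begin{proposition}\label{prop:nec}
A connected Lie group $N$ that is approximable by discrete groups is nilpotent and almost rational.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:bgt}, and divide the $j$-th coordinate by $L_{j,n}$. This turns $\hat Q_n$ into a law $Q_n$ with rational coefficients, $\Z^r$ into a lattice $\Lambda_n\subset\Q^r$, and $B_n$ into $[-1,1]^r$. Let $Q$ be the law of the universal cover $\tilde N$ in the coordinates $\exp(x_1v_1)\cdots\exp(x_rv_r)$. It is a polynomial.

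By (a) and (b), $Q_n(x_n,y_n)\to Q(x,y)$ whenever $x_n,y_n\in\Lambda_n$ converge to points $x,y$ near $0$. The lattices become dense and the degrees are bounded, so interpolation shows that the coefficients of $Q_n$ converge to those of $Q$. Hence the rational nilpotent brackets of the laws $Q_n$ converge to the bracket of $N$. Inverses and logarithms converge as well (see \cite[Section 2.8]{Z}).

Let $\lambda\in\ker(\tilde N\to N)$. Write $\lambda=\xi^M$ with $\xi\in(-1,1)^r$, and choose $\xi_n\in\Lambda_n$ converging to $\xi$. The sequence $\Phi_n(\xi_n^M)^{-1}$ lies in $\ker\sigma$. By (c) and (b) it equals $\Phi_n(w_n)$ with $w_n\to0$. So $\lambda_n:=\xi_n^Mw_n$ lies in $\ker\Phi_n$ and converges to $\lambda$.

The commutator of $\lambda_n$ with a standard generator of $\Lambda_n$ lies in $\ker\Phi_n$ and tends to $0$. By (a) it is trivial for large $n$. Thus $\lambda_n$ is central in $\Lambda_n$, and therefore in $(\R^r,Q_n)$. Its logarithm is a rational central vector converging to $\log\lambda$. The vectors $\log\lambda$ span $\mathfrak t$, so a convergent sequence of rational changes of basis gives Definition \ref{def:ar}.
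\end{proof}

\begin{proposition}\label{prop:suff}
An almost rational nilpotent Lie group $N$ is approximable by finite nilpotent groups.
\end{proposition}

\begin{proof}
Choose the last $k$ basis vectors to be the logarithms of a basis of $\ker(\tilde N\to N)$. Then $N$ is the manifold $\R^r/\Z^k$ with the Baker--Campbell--Hausdorff product. The brackets of Definition \ref{def:ar} define products $*_n$ on the same manifold, and these converge to the product of $N$ uniformly on compact sets.

Let $\Lambda_n$ be the $*_n$-subgroup generated by a finite set of rational points that is $1/n$-dense in the ball $C_n$ of radius $n$. A finitely generated subgroup of a rational nilpotent group has bounded denominators \cite[Chapter 5]{CG}, so $\Lambda_n$ is discrete. It is also residually finite. Let $G_n$ be a finite quotient into which $\Lambda_n\cap C_n$ injects. Take $D_n$ to be the image of this set, and $\varphi_n$ to be the inverse of the injection.
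\end{proof}

\begin{lemma}\label{lem:cayley}
If the groups $G_n$ approximate $G$ and the metric of $G$ is geodesic, then $G$ is a pointed limit of Cayley graphs of subgroups of the $G_n$, with edge lengths tending to zero.
\end{lemma}

\begin{proof}
Fix $\eta,R>0$. Let $S_n$ consist of the $g\in D_n$ with $d(e,\varphi_ng)\le\eta$ and of their inverses. A product $g$ of $k\le R/\eta$ elements of $S_n$ lies in $D_n$ for large $n$, and satisfies $d(e,\varphi_ng)\le k\eta+o(1)$.

Conversely, suppose that $d:=d(e,\varphi_ng)\le R$. Cut a geodesic from $e$ to $\varphi_ng$ into $\lfloor d/\eta\rfloor+2$ equal pieces, and approximate the cut points by elements of $\varphi_n(D_n)$. For large $n$ this writes $g$ as a product of at most $d/\eta+2$ elements of $S_n$. So on bounded sets the Cayley graph of $\langle S_n\rangle$, with edges of length $\eta$, is $O(\eta)$-close to $G$. Now let $\eta\to0$ and $R\to\infty$ slowly.
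\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (2) implies (1). Assume (1), and let $G$ be given by Theorem \ref{thm:z}. By the Gleason--Yamabe theorem, $G$ has arbitrarily small compact normal subgroups $K$ with $G/K$ a Lie group. Proposition \ref{prop:nec} applies to $G/K$ and gives (3).

Assume (3). The quotient metric on $G/K$ is geodesic, and the projection changes distances by at most the diameter of $K$. By Proposition \ref{prop:suff} and Lemma \ref{lem:cayley}, each $G/K$ satisfies (2). A diagonal argument shows that $G$ does too.
\end{proof}

\section{From equations to Lie algebras}\label{sec:alg}

\subsection{The configuration}

Give a name to each intermediate result in the evaluation of the equations of $V$. This replaces $V$ by the graph of an integer polynomial map on it. We may therefore assume that $V$ is defined, in variables $x_0,\dots,x_n$, by $x_0=1$ and by equations of the forms $x_i+x_j=x_k$ and $x_ix_j=x_k$. We include $x_0x_i=x_i$ and $x_ix_0=x_i$ among them.

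To $x\in V(\R)$ attach the following vectors of $U:=\R^3$: the standard basis $E_1,E_2,E_3$, the vectors
\[
P_i=(1,x_i,0),\qquad Q_i=(1,0,x_i),\qquad T_i=(0,1,-x_i),
\]
and one vector $S=(1,x_i,x_j)$ for each equation $x_i+x_j=x_k$. We mark the following triples:
\begin{itemize}
\item $\{E_1,E_2,P_i\}$, $\{E_1,E_3,Q_i\}$ and $\{E_2,E_3,T_i\}$, for each $i$;
\item $\{P_i,T_j,Q_k\}$, for each equation $x_ix_j=x_k$;
\item $\{P_i,E_3,S\}$, $\{Q_j,E_2,S\}$ and $\{P_k,T_0,S\}$, for each equation $x_i+x_j=x_k$.
\end{itemize}
In each triple the first two vectors have a minor identically equal to $\pm1$, and the third lies in their span.

\begin{lemma}\label{lem:staudt}
Perturb slightly the vectors attached to $v\in V(\R)$, keeping every marked triple linearly dependent. After a linear change of coordinates and a rescaling of each vector, one obtains the vectors attached to a point $v'\in V(\R)$ close to $v$.
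\end{lemma}

\begin{proof}
Use the perturbed $E_i$ as a basis, scaled so that $P_0=(1,1,0)$ and $Q_0=(1,0,1)$. By the first family of triples, we may write $P_i=(1,a_i,0)$, $Q_i=(1,0,b_i)$ and $T_i=(0,1,-c_i)$. The triple $\{P_i,T_j,Q_k\}$ says that $a_ic_j=b_k$. The equations involving $x_0$ give $a_i=b_i=c_i$. In the last family, the first two triples give $S=(1,a_i,a_j)$, and the third gives $a_i+a_j=a_k$. Take $v'=(a_i)$.
\end{proof}

Number the vectors by $b=1,2,\dots$. Let $\mathcal P$ be a finite set having $2^b$ elements of \emph{type} $b$, and for $p$ of type $b$ let $u_p$ be the $b$-th vector attached to $v$. A \emph{flat} is one of the following subsets of $\mathcal P$: the empty set, all the elements of one type, or all the elements whose types belong to one marked triple. For a flat $F$, let $K_F$ be the span of the $u_p$ with $p\in F$. It has dimension $0$, $1$ or $2$, respectively.

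\subsection{The core}

We define a linear category $\K$, composing morphisms from left to right. It has one object $a$ of rank $0$. The objects of rank $1$ are the $p\in\mathcal P$. There are two objects $c_1,c_2$ of rank $2$, and the objects of rank $3$ are the flats. Put $\K(o,o)=\R$ for each object $o$, and
\begin{gather*}
\K(a,p)=\K(p,c_i)=\K(c_i,F)=\R,\qquad \K(a,c_i)=U,\qquad \K(a,F)=U/K_F,\\
\K(p,F)=\R\ \text{ if }p\notin F,\qquad \K(p,F)=0\ \text{ if }p\in F.
\end{gather*}
All other spaces are zero. The path $a\to p\to c_i$ has value $u_p$, and the path $p\to c_i\to F$ has value $1$ when $p\notin F$. Composition with $c_i\to F$ is the projection $U\to U/K_F$. For $p\notin F$, the composite $a\to p\to F$ is the class of $u_p$. These rules are associative. We note two facts.
\begin{enumerate}
\item[(K1)] If the ranks of $o$ and $o'$ differ by $2$ or $3$, then $\K(o,o')$ is spanned by paths avoiding any given intermediate object.
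\item[(K2)] The relations among paths of length $3$ follow from those among paths of length $2$.
\end{enumerate}
The first holds because every type has at least two elements and there are two objects $c_i$. For the second, consider the paths from $a$ to $F$. The relations in their first two steps leave two copies of $U$. The relations in their last two steps identify the copies and kill $K_F$.

\subsection{The grid}

Let $m=300$. An \emph{object} is now a pair $i=(o,\mathbf n)$, with $o$ an object of $\K$ and $\mathbf n\in(\Z/7)^m$, such that $\rk(o)+\sum_sn_s$ is congruent modulo $7$ to a number $\ell(i)\in\{0,1,2,3\}$. We call $\mathbf n$ the \emph{position} and $\ell(i)$ the \emph{level}.

For $i=(o,\mathbf n)$ and $j=(o',\mathbf n')$, put $H_{ij}=\K(o,o')$ if $\mathbf n'-\mathbf n$ is the indicator vector of a set $I$ and
\[
\ell(j)-\ell(i)=\rk(o')-\rk(o)+|I| .
\]
Otherwise put $H_{ij}=0$. The product $H_{ij}\times H_{jk}\to H_{ik}$ is the composition of $\K$ when the two sets $I$ are disjoint, and is zero when they meet. This makes $\bigoplus H_{ij}$ an associative algebra. Define
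\[
\n=\n_v:=\bigoplus_{i\ne j}H_{ij},
\]
with the commutator bracket $\mu$, and let $N_v$ be its simply connected group. Each $U/K_F$ has a basis of standard vectors that works for all $v$. In these bases the structure constants are integer polynomials in $v$.

Give $H_{ij}$ the \emph{weight} $\epsilon_j-\epsilon_i$, in the free abelian group on the objects, and the \emph{degree} $\ell(j)-\ell(i)$. Cochains inherit weights and degrees, and the weight determines the degree. We have $\n=\n_1\oplus\n_2\oplus\n_3$, and $\n_1$ generates $\n$. The non-zero spaces $H_{ij}$ of degree $1$ are lines. Their standard generators are called \emph{arrows}. Two arrows are \emph{composable} if one ends where the other starts.

Fix a direction $s\le m$. For $j=(o,\mathbf n)$ with $\ell(j)\le2$, let $j^+=(o,\mathbf n+e_s)$, and let $z_j$ be the arrow $j\to j^+$. For $p\in H_{ij}$, let $p^+$ be the same element of $\K$, seen in $H_{i^+j^+}$. If $\ell(j)=3$, put $z_j=0$ and $p^+=0$. Then
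\begin{equation}\label{eq:square}
pz_j=z_ip^+ .
\end{equation}

Let $R$ be the kernel of the bracket $\Lambda^2\n_1\to\n_2$. It is spanned by \emph{basic relations} of two kinds:
\begin{itemize}
\item $x\wedge y$, where $x$ and $y$ are non-composable arrows;
\item $\sum c_\alpha\, x_\alpha\wedge y_\alpha$, where the $x_\alpha y_\alpha$ are paths between two fixed objects and $\sum c_\alpha x_\alpha y_\alpha=0$.
\end{itemize}
The objects of a basic relation occupy at most four positions.

\begin{lemma}\label{lem:pres}
The Lie algebra $\n$ is presented by the generators $\n_1$ and the relations $R$. Consequently, a cocycle that vanishes on $R$ is a coboundary.
\end{lemma}

\begin{proof}
Facts (K1) and (K2) extend to the spaces $H_{ij}$. For (K1) in degree $2$ with $I\ne\emptyset$, there are two paths, related by \eqref{eq:square}. In degree $3$ we only need to avoid a given object of level $2$. If $s\in I$, this follows from $H_{ij}=z_iH_{i^+j}$ and the case of degree $2$. For (K2), use \eqref{eq:square} to move the grid arrows of a path to its end and to put them in order. A repeated direction gives zero, and what remains is a path in $\K$.

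Let $\tilde\n$ be the Lie algebra with the given presentation. It agrees with $\n$ in degrees $1$ and $2$. Let $p\in H_{ij}$ have degree $2$, and let $w$ be an arrow that neither starts at $j$ nor ends at $i$. Write $p$ using paths whose middle object is not an end of $w$. Then $w$ commutes with their arrows, so $[p,w]=0$ in $\tilde\n$.

Thus $\tilde\n_3$ is spanned by the elements $[[x,y],w]=[x,[y,w]]$ attached to paths $xyw$. These satisfy the relations coming from paths of length $2$, so $\tilde\n_3=\n_3$ by (K2). Finally, given an arrow $w$, write an element of degree $3$ as a sum of brackets $[p,y]$, where $p$ ends at an object of level $2$ that is not an end of $w$. Then $w$ commutes with $p$ and with $y$. So $\tilde\n_4=0$.

A cocycle defines an abelian extension of $\n$ by $\n$. If it vanishes on $R$, the generators satisfy the relations in the extension, which therefore splits.
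\end{proof}

\section{Cocycles of non-positive degree}\label{sec:coc}

For $f:\n_1\to\bigoplus H_{ij}$ and $r=\sum x_\alpha\wedge y_\alpha\in R$, we write
\[
\partial f(r)=\sum\big([fx_\alpha,y_\alpha]+[x_\alpha,fy_\alpha]\big).
\]

A direction $s$ is \emph{generic} for a set $L$ of objects if any two positions of $L$ that differ in at most four coordinates agree in the coordinate $s$. If $L$ has at most $12$ positions, at most $4\binom{12}{2}=264<m$ directions are not generic. The weight of a non-zero cochain $\Lambda^2\n\to\n$ involves at most six objects, and all the sets $L$ used below have at most $12$ positions.

For generic $s$, the sets $L$ and $L^+$ are disjoint, and
\begin{equation}\label{eq:bij}
p\mapsto pz_j\ \text{ is a bijection }H_{ij}\to H_{ij^+}\qquad(i,j\in L,\ \ell(j)\le2).
\end{equation}
Indeed, either the two positions agree in the coordinate $s$, or they are so far apart that both spaces vanish. Put $Z=\sum_{j\in L}z_j$. For an arrow $x$ with ends in $L$, put $\hat x=x+x^+$. By \eqref{eq:square} we have $[\hat x,Z]=0$.

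\begin{lemma}\label{lem:prism}
Let $\phi$ be a cocycle of weight $\chi\ne0$. Let $L$ contain the support of $\chi$, and let $s$ be generic for $L$. For each arrow $x$ with ends in $L$ there is a unique element
\[
f(x)\in\bigoplus_{i,j\in L,\ \ell(j)\le2}H_{ij}\qquad\text{with}\qquad\phi(\hat x,Z)=f(x)Z,
\]
and it has weight $\chi+\wt(x)$.

Let $r$ be a basic relation with objects in $L$. Suppose that $\phi(x,y^+)=\phi(x^+,y)=0$ for each of its terms $x\wedge y$. Then
\begin{equation}\label{eq:prism}
\phi(r)Z=\partial f(r)Z .
\end{equation}
The supposition holds if no arrow of $r$ has weight $-\chi$.
\end{lemma}

\begin{proof}
Each term of $\phi(\hat x,Z)$ has a weight supported in $L\cup L^+$ whose coefficients on $L^+$ add up to $1$. So it lies in some $H_{ij^+}$ with $i,j\in L$, and \eqref{eq:bij} gives $f(x)$. Let $x$ go from $i_0$ to $j_0$. The term $\phi(x,z_l)$ ends at $l^+$. The term $\phi(x^+,z_l)$ vanishes for reasons of weight unless $l=i_0$, and then it ends at $j_0^+$. In both cases the contribution to $f(x)$ has weight $\chi+\wt(x)$.

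Write $r=\sum x_\alpha\wedge y_\alpha$, absorbing the coefficients. Then $\hat r=\sum\hat x_\alpha\wedge\hat y_\alpha$ lies in $R$. Add up the cocycle identities for the triples $(\hat x_\alpha,\hat y_\alpha,Z)$. Since $Z$ commutes with $\hat x_\alpha$ and $\hat y_\alpha$, we get
\[
[\phi(\hat r),Z]=\sum\big([f(x_\alpha)Z,\hat y_\alpha]+[\hat x_\alpha,f(y_\alpha)Z]\big).
\]
By \eqref{eq:square} we have $[f(x)Z,\hat y]=[f(x),y]Z$, so the right side is $\partial f(r)Z$.

On the left, the mixed terms of $\phi(\hat r)$ vanish by assumption. The term $\phi(r^+)$ also vanishes. Indeed, its weight has at least two non-zero coefficients on $L$ and at least two on $L^+$, so it is not a weight of $\n$. What remains is $[\phi(r),Z]=\phi(r)Z$. The same count shows that $\phi(x,y^+)=0$ unless $\chi+\wt(x)=0$.
\end{proof}

Right multiplication by $Z$ is injective on the spaces $H_{ij}$ with $i,j\in L$ and $\ell(j)\le2$. So \eqref{eq:prism} determines $\phi(r)$ unless it ends at level $3$.

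There is a \emph{dual} lemma, with the same proof. It uses the grid arrows $(o,\mathbf n-e_s)\to(o,\mathbf n)$ entering the objects of $L$. If $Z'$ is their sum and $x^-$ is the backward shift of $x$, it defines $f'$ by $\phi(x+x^-,Z')=-Z'f'(x)$ and gives $Z'\phi(r)=Z'\partial f'(r)$. This determines $\phi(r)$ unless it starts at level $0$. An element of degree at most $2$ cannot both start at level $0$ and end at level $3$, so one of the two lemmas always applies.

\begin{proposition}\label{prop:neg}
Let $\phi$ be a cocycle of degree $-1$.
\begin{enumerate}
\item If $x,y$ are non-composable arrows, then $\phi(x,y)\in\R x+\R y$.
\item If $\phi$ vanishes on all non-composable pairs of arrows, then it vanishes on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\phi$ has a single weight $\chi$. The elements $f(x)$ have degree $0$, so $f(x)=0$ unless $\wt(x)=-\chi$. If a basic relation $r$ contains no arrow of weight $-\chi$, then Lemma \ref{lem:prism} and its dual give $\phi(r)=0$. If $\wt(x)=-\chi$, then $\phi(x,y)$ has the weight of $y$. This proves (1).

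In (2), the supposition of Lemma \ref{lem:prism} holds for every basic relation. It suffices to show that $f(x)=0$ for the arrow $x:i\to j$ of weight $-\chi$, and dually. The only composable pairs in $\phi(\hat x,Z)$ are $(x,z_j)$ and $(x^+,z_i)$. So $f(x)=\lambda1_j$, with $\lambda=0$ if $\ell(j)=3$. If $\ell(j)\le2$, choose a grid arrow $y\ne x$ ending at $j$, and let $L$ contain its ends. The arrows $x$ and $y$ are not composable, so
\[
0=\phi(x,y)Z=[f(x),y]Z=-\lambda\,yZ .
\]
Hence $\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $\chi\ne0$ be a weight of degree $0$. Every cocycle of weight $\chi$ is a coboundary, and every derivation of weight $\chi$ is zero.
\end{proposition}

\begin{proof}
Let $x:i_0\to j_0$ be an arrow, and suppose that there is an arrow $\beta:i\to l$ of weight $\chi+\wt(x)$. Let $L_x=\{i_0,j_0,i,l\}$, which contains the support of $\chi$. If $\ell(l)\le2$ and $s$ is generic for $L_x$, define a basic relation
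\[
\rho_s=x\wedge z_l\ \text{ if }l\ne j_0,\qquad \rho_s=x\wedge z_{j_0}+x^+\wedge z_{i_0}\ \text{ if }l=j_0 .
\]
For every linear map $g:\n_1\to\n_1$ of weight $\chi$ we claim that
\begin{equation}\label{eq:test}
\partial g(\rho_s)=g(x)z_l .
\end{equation}
Indeed, $g(x^+)=0$ for reasons of weight. For $j\in L_x$, the element $g(z_j)$ could only lie in some $H_{kj^+}$, with $k\in L_x$ an object different from $j$ and of the same level. That space is zero by \eqref{eq:bij}. This proves \eqref{eq:test}. Together with its dual, it shows that a derivation of weight $\chi$ vanishes on all arrows, and hence is zero.

Now let $\phi$ be a cocycle of weight $\chi$. No arrow has weight $-\chi$, so \eqref{eq:prism} holds for all basic relations. Denote by $f_s(x)$ and $f'_s(x)$ the multiples of $\beta$ given by Lemma \ref{lem:prism} and its dual in the direction $s$. The first is used when $\ell(l)\le2$, and the second when $\ell(i)\ge1$. By the proof of the lemma,
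\[
\phi(\rho_s)=f_s(x)z_l .
\]
So $f_s(x)$ does not change when $L_x$ is enlarged to a set for which $s$ is still generic. The same holds for $f'_s(x)$.

\begin{center}
\textbf{Claim:} all these elements $f_s(x)$ and $f'_s(x)$ are equal.
\end{center}

Take two directions generic for $L_x$, and let $s$ be either of them. Choose $t$ generic for the union of $L_x$ and its shifts in the two directions. Apply Lemma \ref{lem:prism} or its dual, in the direction $t$, to the relation $\rho_s$, and use \eqref{eq:test}.
\begin{itemize}
\item If $\ell(l)=1$, then $\phi(\rho_s)$ ends at level $2$, and we get $f_s(x)=f_t(x)$.
\item If $\ell(l)=2$, then $\phi(\rho_s)$ starts at level $1$, and we get $f_s(x)=f'_t(x)$.
\end{itemize}
In both cases $f_s(x)$ does not depend on $s$. Dually, $f'_s(x)$ does not depend on $s$. Both are in use only when $\ell(l)=2$, and then they agree by the second item. This proves the claim.

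Let $f(x)$ be the common value, and put $f(x)=0$ if there is no arrow $\beta$. Let $r$ be a basic relation. Both $\phi(r)$ and $\partial f(r)$ lie in the same weight space of degree $2$. Suppose that this space ends at level $2$. Values of $f$ that end at level $3$ do not contribute to it, so \eqref{eq:prism} gives $\phi(r)=\partial f(r)$. If it ends at level $3$, the dual lemma gives the same equality. Extend $f$ by zero to $\n$. Then $\phi-\partial f$ vanishes on $R$, and Lemma \ref{lem:pres} finishes the proof.
\end{proof}

\section{Rational deformations}\label{sec:rat}

\begin{proposition}\label{prop:graded}
Let $\nu_k$ be nilpotent Lie brackets on $\n$ converging to $\mu$. For large $k$, the graded algebra associated with the lower central series of $\nu_k$ is isomorphic to $(\n,\mu_k)$, where the $\mu_k$ are Lie brackets of weight zero converging to $\mu$.
\end{proposition}

\begin{proof}
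Choose a complement $\mathcal S$ to the coboundaries that is a sum of weight spaces. By the inverse function theorem, after changes of basis we may assume that $\nu_k=\mu+\psi_k$, with $\psi_k\in\mathcal S$ and $\psi_k\to0$. Write $\psi_k^{(d)}$ for the component of degree $d$.

\begin{center}
\textbf{Step 1:} for large $k$, $\psi_k^{(d)}=0$ for all $d<0$.
\end{center}

Otherwise, along a subsequence, $t_k:=\max_{d<0}\|\psi_k^{(d)}\|^{1/|d|}$ is positive and tends to $0$. Conjugate $\nu_k$ by the dilation of the grading that multiplies the component of degree $d$ by $t_k^d$. A subsequence of the resulting brackets converges to a nilpotent Lie bracket $\mu+\psi$, where $\psi\in\mathcal S$ is non-zero and has only negative degrees.

By \eqref{eq:jac}, $\psi^{(-1)}$ is a cocycle. The components of lower degree vanish on $\Lambda^2\n_1$. So for non-composable arrows $x,y$, the new bracket is $\psi^{(-1)}(x,y)$. It lies in $\R x+\R y$ by Proposition \ref{prop:neg}(1). A two-dimensional nilpotent algebra is abelian, so this bracket is zero. By Proposition \ref{prop:neg}(2), $\psi$ vanishes on $R$.

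The non-zero component of $\psi$ of highest degree is a cocycle, again by \eqref{eq:jac}. By Lemma \ref{lem:pres} it is a coboundary. This is impossible, since it lies in $\mathcal S$.

\begin{center}
\textbf{Step 2:} for large $k$, $\psi_k^{(0)}$ has weight zero.
\end{center}

By Step 1, $\mu_k:=\mu+\psi_k^{(0)}$ is a graded Lie bracket. Being close to $\mu$, it is generated in degree $1$. So the filtration by degree is the lower central series of $\nu_k$, and $\mu_k$ is the associated graded bracket.

Let $\theta_k$ be the sum of the components of $\psi_k^{(0)}$ of non-zero weight. The part of \eqref{eq:jac} of non-zero weight gives
\[
\|\partial\theta_k\|\le C\,\|\psi_k^{(0)}\|\,\|\theta_k\| .
\]
By Proposition \ref{prop:zero}, $\partial$ is injective on the part of $\mathcal S$ of degree $0$ and non-zero weight. Hence $\theta_k=0$ for large $k$.
\end{proof}

\begin{proposition}\label{prop:rational}
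Each Lie bracket $\mu'$ of weight zero close to $\mu$ determines a point $v'\in V(\R)$, and $v'\to v$ as $\mu'\to\mu$. If the graded algebra $(\n,\mu')$ has a graded $\Q$-form, then $v'\in V(\Q)$.
\end{proposition}

\begin{proof}
The bracket $\mu'$ consists of products $H_{ij}\times H_{jk}\to H_{ik}$. They are associative by the Jacobi identity, and they are close to the original ones.

The weight spaces of $\n_2$ are lines, except for the \emph{copies} of $U$. These go from $(a,\mathbf n)$ to $(c_i,\mathbf n)$, where $\sum n_s\in\{0,1\}$. In each copy, the new products along the paths through the objects $(p,\mathbf n)$ give vectors $u'_p$ close to $u_p$.

\begin{center}
\textbf{Step 1:} every copy carries the configuration of one point $v'$.
\end{center}

Let $\sum n_s=0$, so that the objects $(F,\mathbf n)$ exist. Multiplication by the arrow $c_i\to F$ still maps $U$ onto $U/K_F$. By associativity it kills $u'_p$ for $p\in F$, because $\K(p,F)=0$. So these vectors span a space of dimension at most $\dim K_F$. Vectors of the same type are therefore proportional, and marked triples are dependent. Lemma \ref{lem:staudt} gives a point $v'$ for this copy.

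Call two copies \emph{equivalent} if a linear isomorphism between them matches the lines $\R u'_p$, for every $p$. The copies for $c_1$ and $c_2$ at the position $\mathbf n$ both map isomorphically onto the space from $(a,\mathbf n)$ to $(\emptyset,\mathbf n)$. By associativity, both vectors $u'_p$ go to non-zero multiples of the product through $(p,\mathbf n)$. So these two copies are equivalent.

In the same way, the copies for $c_i$ at $\mathbf n$ and at $\mathbf n+e_s$ map isomorphically onto the space from $(a,\mathbf n)$ to $(c_i,\mathbf n+e_s)$. Both vectors $u'_p$ go to non-zero multiples of the path through $(p,\mathbf n)$ and $(p,\mathbf n+e_s)$. The differences $e_s-e_t$ generate the positions of sum zero, so all copies are equivalent.

\begin{center}
\textbf{Step 2:} the copies and their configurations are intrinsic.
\end{center}

Work over $\C$. By Proposition \ref{prop:zero}, $\mu$ has no derivation of degree $0$ and non-zero weight. This is the injectivity of a linear map, so it also holds for $\mu'$. Hence every derivation of $\mu'$ of degree $0$ has weight zero, and is diagonal in the basis of arrows. The derivations given by the weights separate the arrows. So the lines spanned by the arrows are exactly the joint eigenspaces in $\n_1\otimes\C$ of the derivations of degree $0$.

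There is a unique finest direct sum decomposition of $\n_2\otimes\C$ in which each bracket of two arrows lies in one summand. It is the weight decomposition, because the vectors $E_1,E_2,E_3,P_0,Q_0$ cannot be distributed between two proper complementary subspaces. Its summands of dimension $3$ are the copies of $U$. In each of them, the pairs of arrows with bracket in that copy correspond to the $p\in\mathcal P$.

\begin{center}
\textbf{Step 3:} rationality.
\end{center}

Suppose that there is a graded $\Q$-form, and let $\tau$ be a field automorphism of $\C$. It defines a $\tau$-semilinear graded automorphism of $(\n,\mu')\otimes\C$. By Step 2 this map sends a copy of $U$ to a copy of $U$, and matches their families of lines $\C u'_p$ up to a permutation of $\mathcal P$. By Step 1 we obtain a $\tau$-semilinear bijection $A$ of $\C^3$ that permutes the lines of the configuration of $v'$ and preserves their multiplicities.

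The multiplicity of a line is $\sum2^b$, taken over the types $b$ that lie on it. This number determines the types, so $A$ fixes every line of the configuration. Since it fixes the lines of $E_1,E_2,E_3,P_0,Q_0$, it is a scalar multiple of the coordinatewise action of $\tau$. Since it fixes the line of $P_i=(1,v'_i,0)$, we get $\tau(v'_i)=v'_i$. This holds for every $\tau$, so $v'_i\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v$ is a limit of rational points $v_k$, the brackets of the $\n_{v_k}$ are rational and converge to that of $\n_v$. So $N_v$ is almost rational. By Theorem \ref{thm:class} it is an almost homogeneous limit, for every geodesic metric.

Conversely, suppose that $N_v$ is a limit for some geodesic metric. It is isometric to a group $G$ as in Theorem \ref{thm:class}(3). This group is a topological manifold, hence a Lie group, so its small subgroups are trivial. Thus $G$ is nilpotent and almost rational. By Theorem \ref{thm:kl}, $G$ is isomorphic to $N_v$.

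So $\mu$ is a limit of nilpotent brackets $\nu_k$ that have $\Q$-forms. The lower central series is defined over $\Q$, so the brackets $\mu_k$ of Proposition \ref{prop:graded} have graded $\Q$-forms. Proposition \ref{prop:rational} gives points of $V(\Q)$ converging to $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} M.~Alekseev, L.~Glebskii and E.~Gordon, \emph{On approximations of groups, group actions and Hopf algebras.} J. Math. Sci. \textbf{107} (2001).

\bibitem{AG} J.M.~Ancochea Berm\'udez and M.~Goze, \emph{On the nonrationality of rigid Lie algebras.} Proc. Amer. Math. Soc. \textbf{127} (1999).

\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera, \emph{On the scaling limit of finite vertex transitive graphs with large diameter.} Combinatorica \textbf{37} (2017), 333--374.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups.} Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

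\bibitem{CG} L.~Corwin and F.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part 1.} Cambridge University Press, 1990.

\bibitem{Gel} T.~Gelander, \emph{Limits of finite homogeneous metric spaces.} Enseign. Math. \textbf{59} (2013), 195--206.

\bibitem{GG} L.~Glebsky and E.~Gordon, \emph{On approximation of topological groups by finite quasigroups and finite semigroups.} Illinois J. Math. \textbf{49} (2005).

\bibitem{Gr} M.~Gromov, \emph{Groups of polynomial growth and expanding maps.} Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--78.

\bibitem{Hr} E.~Hrushovski, \emph{Stable group theory and approximate subgroups.} J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem{J} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points.} Invent. Math. \textbf{220} (2020).

\bibitem{KL} V.~Kivioja and E.~Le Donne, \emph{Isometries of nilpotent metric groups.} J. \'Ec. polytech. Math. \textbf{4} (2017).

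\bibitem{Mal} A.I.~Malcev, \emph{On a class of homogeneous spaces.} Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem{Maz} B.~Mazur, \emph{The topology of rational points.} Experiment. Math. \textbf{1} (1992).

\bibitem{Mn} N.E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.} Lecture Notes in Math. \textbf{1346}, Springer, 1988.

\bibitem{NR} A.~Nijenhuis and R.W.~Richardson, \emph{Deformations of Lie algebra structures.} J. Math. Mech. \textbf{17} (1967).

\bibitem{P} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es.} Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem{TT} R.~Tessera and M.~Tointon, \emph{Scaling limits of Cayley graphs with polynomially growing balls.} Preprint, 2017.

\bibitem{Tur} A.M.~Turing, \emph{Finite approximations to Lie groups.} Ann. of Math. \textbf{39} (1938), 105--111.

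\bibitem{V} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces.} Invent. Math. \textbf{164} (2006).

\bibitem{W} J.~Wang, \emph{On the limit of simply connected manifolds with discrete isometric cocompact group actions.} arXiv:2307.07658.

\bibitem{Z} S.~Zamora, \emph{Limits of almost homogeneous spaces and their fundamental groups.} Groups Geom. Dyn. \textbf{18} (2024). First posted on arXiv in July 2020; numbering follows the arXiv version.

\end{thebibliography}

\end{document}
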